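\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\AR}{\forall\mathbb R}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Uniqueness in the discrete Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph with boundary is called recoverable if the conductances of its edges are always determined by the response matrix. For graphs drawn in a disc with the boundary vertices on its rim, recoverability has a simple combinatorial description. Finding such a description for general graphs has been an open problem. We show that, under standard complexity assumptions, none exists. Deciding recoverability is complete for the universal theory of the reals, already for graphs with two interior vertices, and also for graphs of bounded degree. For planar graphs with freely placed boundary vertices the problem is coNP-hard. We also prove that every compact real algebraic set defined over $\bbQ$ occurs as the set of all conductances with a given response matrix.
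\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Calder\'on's problem \cite{Cal} asks whether the conductivity of a body can be found from measurements of voltage and current on its surface. For isotropic conductivities the answer is positive in great generality \cite{SU,AP}. In the discrete version the body is replaced by a known graph with unknown positive conductances on the edges, and the measurements are made at a distinguished set of boundary vertices. Here the answer depends on the graph. A graph is called recoverable if the measurements always determine the conductances.

A complete theory exists for circular planar graphs, that is, graphs drawn in a disc with the boundary vertices on its rim. It was built by Colin de Verdi\`ere, Gitler and Vertigan \cite{CdV,CGV} and by Curtis, Ingerman and Morrow \cite{CIM}, see also \cite{CM,Ken}. Such a graph is recoverable exactly when its medial graph has no closed strands, no self-crossing strands and no two strands that cross twice. Johnson \cite{Joh} extended the recovery procedure to nonlinear and signed conductances.

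Much less is known outside this class. Lam and Pylyavskyy \cite{LP} studied networks on a cylinder, where the inverse problem may have several isolated solutions. Finite-to-one examples also appear in the reports of Morrow's research program \cite{REU}, where they are analyzed by the star-mesh transformation. For arbitrary graphs, Boyer, Garzella and Guevara Vasquez \cite{BGG} showed that injectivity of the linearized problem at one point implies its injectivity at almost every point. The problem of characterizing all recoverable graphs has remained open; it is stated, for example, by van der Schaft \cite[Section~5]{vdS}.

In this paper we answer this problem in the negative by determining its computational complexity. We prove that deciding whether a graph fails to be recoverable is equivalent, under polynomial time reductions, to deciding whether a system of polynomial equations has a real solution. Thus recoverability is $\AR$-complete. In particular, it has no criterion that can be tested in polynomial time unless $\mathrm P=\mathrm{NP}$. Its failure cannot even be described by obstructions of polynomial size that are checkable in polynomial time, unless $\mathrm{NP}=\ER$.

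The proof compares two networks with the same response. The ratios of their conductances at one interior vertex are regarded as points on a projective line, and two interior vertices with common neighbors force equalities between cross-ratios of these points (Section~\ref{sec:cross}). Only equalities that respect the order of the points can be imposed. They provide two operations on the unit interval, which are enough to express all polynomial equations (Section~\ref{sec:arith}). Encoding arithmetic by projective constructions goes back to von Staudt and underlies Mn\"ev's universality theorem \cite{Mn}. The closest results of this kind known to us concern matrix completion \cite{ELV} and nonnegative factorization \cite{Shi}, where numerical data are part of the input. In our problem the input is a graph alone.

In Section~\ref{sec:main} we derive the main theorem. Two interior vertices suffice for it. This is optimal, since for one interior vertex there is a criterion in terms of odd cycles. The theorem also holds for graphs of bounded degree. The same construction produces a graph on which no two distinct rational choices of conductances have the same response, although two real ones do.

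In Section~\ref{sec:planar} we show that planarity alone does not rescue the classical theory. If the boundary vertices are not required to lie on one face, then recoverability of planar graphs is coNP-hard.

Finally, in Section~\ref{sec:fibers} we fix the response matrix. We show that the set of solutions of the inverse problem can be any compact real algebraic set defined over $\bbQ$, and that deciding whether a solution exists is $\ER$-complete.

\section{Electrical networks}
\label{sec:networks}

A \emph{graph with boundary} is a finite connected simple graph $G=(V,E)$ with a partition $V=B\sqcup I$ into boundary and interior vertices, where $B\neq\emptyset$.
\medskip

\textbf{Response matrix.} Let $c:E\to\bbR_{>0}$ be conductances, and put $c_{ij}=0$ if $ij$ is not an edge. The Laplacian $L$ has off-diagonal entries $-c_{ij}$ and zero row sums. The \emph{response matrix}
\begin{equation}\label{eq:response}
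\Lambda(c)=L_{BB}-L_{BI}L_{II}^{-1}L_{IB}
\end{equation}
sends boundary voltages to boundary currents. It is symmetric with zero row sums, so it is determined by the numbers $w_{ij}=-\Lambda_{ij}$, $i\ne j$. If several networks are glued along boundary vertices, then their numbers $w_{ij}$ add up.

\begin{definition}
Let $\bbF$ be a subfield of $\bbR$. The graph $G$ is \emph{recoverable over} $\bbF$ if the map $c\mapsto\Lambda(c)$ is injective on positive conductances with values in $\bbF$. It is \emph{recoverable} if this holds for $\bbF=\bbR$.
\end{definition}

\textbf{Stars.} In all graphs that we construct, no two interior vertices are adjacent, and we assume this until the end of the section. For $s\in I$ and $i\in B$ put
\[
x_{si}=c_{si}\Big(\sum_j c_{sj}\Big)^{-1/2},\qquad\text{so that}\qquad c_{si}=x_{si}\sum_j x_{sj}.
\]
We call the $x_{si}$ \emph{star weights}. They are arbitrary positive numbers on the edges between $I$ and $B$, and they vanish on non-edges. Since $L_{II}$ is diagonal, \eqref{eq:response} becomes the classical star-mesh formula
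\begin{equation}\label{eq:star}
w_{ij}=c_{ij}+\langle x_i,x_j\rangle,\qquad \langle x_i,x_j\rangle:=\sum_{s\in I}x_{si}x_{sj}.
\end{equation}

A pair of boundary vertices is \emph{exposed} if they have a common interior neighbor and are not adjacent. We will often describe a graph by listing the neighbors of its interior vertices and its exposed pairs. It is then understood that two boundary vertices are joined by an edge exactly when they have a common interior neighbor and do not form a listed pair.

\begin{lemma}\label{lem:exposed}
If $c\ne c'$ have the same response matrix, then their star weights satisfy $x\neq x'$ and
\begin{equation}\label{eq:exposed}
\langle x_i,x_j\rangle=\langle x'_i,x'_j\rangle\quad\text{for all exposed pairs }ij.
\end{equation}
Conversely, if star weights $x\ne x'$ with values in $\bbF$ satisfy \eqref{eq:exposed}, then $G$ is not recoverable over $\bbF$.
\end{lemma}

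\begin{proof}
Equation \eqref{eq:exposed} is a special case of \eqref{eq:star}. If $x=x'$, then $c$ and $c'$ agree on the edges at interior vertices, and by \eqref{eq:star} also on all other edges. For the converse, choose a large integer $M$ and put $c_{ij}=M-\langle x_i,x_j\rangle$ and $c'_{ij}=M-\langle x'_i,x'_j\rangle$ on the edges between boundary vertices.
\end{proof}

We write $r_{si}=x'_{si}/x_{si}$ for the ratios of star weights. If $s$ is the only common interior neighbor of an exposed pair $ij$, then \eqref{eq:exposed} for this pair reads
\begin{equation}\label{eq:ratio}
r_{si}\,r_{sj}=1.
\end{equation}

\textbf{Gauge transformations.} Let $g:B\to\bbR_{>0}$. Replacing $x_{si}$ by $g_ix_{si}$, and $c_{ij}$ by $g_ig_jc_{ij}$ for $i,j\in B$, multiplies $w_{ij}$ by $g_ig_j$. For three given boundary vertices, the three factors $g_1g_2$, $g_2g_3$, $g_1g_3$ can be any positive numbers.
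\medskip

\textbf{Complexity classes.} The class $\ER$ consists of the problems that reduce in polynomial time to the solvability over $\bbR$ of a Boolean combination of polynomial equations and inequalities with integer coefficients. It contains NP. The class $\AR$ consists of the complementary problems; see \cite{SCM} for a survey. We use the following result of Abrahamsen, Adamaszek and Miltzow.

\begin{theorem}[\cite{AAM}]\label{th:etrinv}
It is $\ER$-complete to decide whether a system of equations of the forms $y_i=1$, $y_i+y_j=y_k$, $y_iy_j=1$ has a solution with all variables in $[1/2,2]$.
\end{theorem}

\subsection{Example: one interior vertex}

The following criterion is known in statistics as the identifiability condition for single-factor models \cite{Sta,Vic}.

\begin{proposition}\label{prop:one}
Let $I=\{s\}$, and let $H$ be the graph on the neighbors of $s$ whose edges are the exposed pairs. Then $G$ is recoverable if and only if every component of $H$ contains an odd cycle.
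\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exposed} and \eqref{eq:ratio}, recoverability fails exactly when there is a nonzero function $i\mapsto\log r_{si}$ that takes opposite values at the ends of each edge of $H$. Such a function exists if and only if some component is bipartite.
\end{proof}

\section{Arithmetic on the unit interval}
\label{sec:arith}

Networks will provide two operations on the open interval $(0,1)$: the product $uv$ and
\[
u\oplus v:=1-(1-u)(1-v)=u+(1-u)v.
\]
In this section we express polynomial equations through them.

\begin{definition}
A \emph{basic system} is a finite system of equations of the forms
\[
t=uv,\qquad t=u\oplus v,\qquad t=v,
\]
in variables that range over $(0,1)$.
\end{definition}

An equation between nested expressions in the two operations becomes a basic system when every subexpression is given its own variable.

\begin{lemma}\label{lem:add}
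Let $h,u,v,t\in(0,1)$. The equations
\begin{equation}\label{eq:add}
b=h\cdot(b\oplus u),\qquad b\oplus(hv)=h\cdot(b\oplus t)
\end{equation}
have a solution $b\in(0,1)$ if and only if $t=u+v$. In this case $b=hu/(1-h+hu)$.
\end{lemma}

\begin{proof}
The two equations can be written as
\[
h(1-b)\,u=(1-h)b,\qquad h(1-b)(t-v)=(1-h)b.
\]
The first one has the unique solution $b=hu/(1-h+hu)\in(0,1)$. Given the first, the second is equivalent to $t-v=u$.
\end{proof}

\begin{proposition}\label{prop:arith}
Let $Z\subset(0,1)^k$ be the set of common zeros in the open cube of finitely many polynomials from $\bbZ[\xi_1,\ldots,\xi_k]$. One can construct a basic system whose solution set is
\[
\{(\xi,R_1(\xi),\ldots,R_l(\xi)) : \xi\in Z\}.
\]
Here the $R_j$ are rational functions over $\bbQ$ that are regular on $(0,1)^k$ and map it into $(0,1)$.
\end{proposition}

\begin{proof}
Introduce a variable $h$, and express every addition below by \eqref{eq:add}, with this $h$ and a new variable $b$. First impose $h=h\cdot h+h\cdot h$, which means $h=1/2$.

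Treat each given polynomial separately. Write it as $P-Q$, where $P$ and $Q$ are nonzero and have nonnegative integer coefficients. Let $N$ be the least integer with $2^N>P(1,\ldots,1)+Q(1,\ldots,1)$. By multiplications compute $2^{-N}=h^N$ and its products with the monomials of $P$ and $Q$. By additions compute $2^{-N}P(\xi)$ and $2^{-N}Q(\xi)$. For every $\xi\in(0,1)^k$ all intermediate values lie in $(0,1)$, and by Lemma~\ref{lem:add} all new variables are uniquely determined rational functions of $\xi$. Finally, equate the two results.
\end{proof}

\begin{corollary}\label{cor:hard}
There is a rational number $\kappa>0$ such that solvability of basic systems is $\ER$-hard, even for systems all of whose solutions have coordinates in $[\kappa,1-\kappa]$.
\end{corollary}

\begin{proof}
Take a system from Theorem~\ref{th:etrinv} and substitute $y_i=4\xi_i$. Express the condition $\xi_i\in[1/8,1/2]$ by the equation
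\[
(16\xi_i-5)^2+(16\eta_i-8)^2=9
\]
with a new variable $\eta_i$. All real solutions have coordinates in $[1/8,11/16]$. Now apply Proposition~\ref{prop:arith}. Up to renaming of variables, only finitely many polynomials occur. Hence the basic system has linear size, and only finitely many functions $R_j$ occur. On $[1/8,11/16]^k$ they are bounded away from $0$ and $1$.
\end{proof}

\section{Networks from cross-ratios}
\label{sec:cross}

We now describe the conditions that a graph can impose on the ratios $r_{si}$. The data of the construction are the following.
\begin{itemize}
\item A finite set $S$, whose elements we call \emph{lines}.
\item Disjoint finite sets $V_s$, $s\in S$, of \emph{marked points}, each with a base point $0_s\in V_s$.
\item A finite list of \emph{comparisons}
\[
(a_1,a_2;b_1,b_2)\simeq(a_1',a_2';b_1',b_2').
\]
Here the first quadruple lies in some $V_s$, the second lies in $V_{s'}$ with $s'\ne s$, and repetitions are allowed.
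\end{itemize}
We assume that any two lines are connected by a chain of comparisons, and call these data a \emph{comparison system} $\mathcal C$.

\begin{definition}
A \emph{configuration} of $\mathcal C$ is a map $\rho:\bigcup_sV_s\to\bbR_{>0}$ such that $\rho(0_s)=1$ for all $s$, and for every comparison there are $\alpha_1,\alpha_2,\beta_1,\beta_2>0$ with
\begin{equation}\label{eq:comparison}
\rho(a_i)-\rho(b_j)=\alpha_i\beta_j\big(\rho(a_i')-\rho(b_j')\big),\qquad i,j\in\{1,2\}.
\end{equation}
The configuration $\rho\equiv1$ is called \emph{trivial}.
\end{definition}

If $\rho$ has values in $\bbF$, then $\alpha_i,\beta_j$ can be chosen in $\bbF$. Indeed, \eqref{eq:comparison} prescribes values in $\bbF$ for some of the products $\alpha_i\beta_j$. These products form the edges of a bipartite graph, and in each of its components one of the unknowns can be normalized to $1$.

We need two special cases of \eqref{eq:comparison}. Signs are taken in $\{-1,0,1\}$ throughout the paper.

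First, the comparison $(a,a;b,b)\simeq(a',a';b',b')$ says that $\rho(a)-\rho(b)$ and $\rho(a')-\rho(b')$ have the same sign. We abbreviate it to $(a,b)\sim(a',b')$.

Second, suppose that the four differences on the right of \eqref{eq:comparison} are nonzero. A positive $2\times2$ matrix has the form $(\alpha_i\beta_j)$ if and only if its determinant vanishes. Hence the comparison holds if and only if corresponding differences have the same signs and the cross-ratio
\[
[a_1,a_2;b_1,b_2]:=\frac{(\rho(a_1)-\rho(b_1))(\rho(a_2)-\rho(b_2))}{(\rho(a_1)-\rho(b_2))(\rho(a_2)-\rho(b_1))}
\]
equals $[a_1',a_2';b_1',b_2']$.

\begin{definition}\label{def:graph}
The graph $G(\mathcal C)$ has the interior vertices $s\in S$. Its boundary vertices and exposed pairs are as follows.
\begin{enumerate}
\item For each $a\in V_s$ there are two vertices $a^+,a^-$ joined to $s$. The pair $a^+a^-$ is exposed.
\item For each $s$ there is a vertex $z_s$ joined to $s$. The pairs $z_s0_s^+$ and $z_s0_s^-$ are exposed.
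\item For each comparison between lines $s$ and $s'$ there are four new vertices $p_1,p_2,q_1,q_2$, each joined to both $s$ and $s'$. For $i,j\in\{1,2\}$ the pairs
\[
p_ia_i^-,\qquad q_jb_j^+,\qquad p_i(a_i')^+,\qquad q_j(b_j')^-,\qquad p_iq_j
\]
are exposed.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:config}
For every subfield $\bbF\subset\bbR$, the graph $G(\mathcal C)$ is recoverable over $\bbF$ if and only if $\mathcal C$ has no nontrivial configuration with values in $\bbF$.
\end{theorem}

\begin{proof}
Consider two systems of star weights $x,x'$, and put $\rho(a)=r_{s,a^+}$ for $a\in V_s$. Every exposed pair other than $p_iq_j$ contains a vertex with only one interior neighbor, so \eqref{eq:exposed} takes the form \eqref{eq:ratio} for it. The pairs in (1) and (2) give exactly the conditions
\begin{equation}\label{eq:r1}
r_{s,a^+}=\rho(a),\qquad r_{s,a^-}=\frac1{\rho(a)},\qquad r_{s,z_s}=\rho(0_s)=1.
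\end{equation}
The first four families of pairs in (3) then give
\begin{equation}\label{eq:r2}
r_{s,p_i}=\rho(a_i),\quad r_{s,q_j}=\frac1{\rho(b_j)},\quad r_{s',p_i}=\frac1{\rho(a_i')},\quad r_{s',q_j}=\rho(b_j').
\end{equation}
Thus $\rho$ determines all ratios, and $x=x'$ if and only if $\rho\equiv1$. For the remaining pair $p_iq_j$, condition \eqref{eq:exposed} reads
\[
x_{s,p_i}x_{s,q_j}\Big(\frac{\rho(a_i)}{\rho(b_j)}-1\Big)+x_{s',p_i}x_{s',q_j}\Big(\frac{\rho(b_j')}{\rho(a_i')}-1\Big)=0.
\]
This is \eqref{eq:comparison} with
\[
\alpha_i=\frac{x_{s',p_i}}{x_{s,p_i}\,\rho(a_i')},\qquad \beta_j=\frac{x_{s',q_j}\,\rho(b_j)}{x_{s,q_j}}.
\]

Suppose that $c\ne c'$ have values in $\bbF$ and the same response. By Lemma~\ref{lem:exposed} and the above computation, $\rho$ is a nontrivial configuration. It has values in $\bbF$, because
\[
\rho(a)=\frac{r_{s,a^+}}{r_{s,z_s}}=\frac{c'_{s,a^+}\,c_{s,z_s}}{c_{s,a^+}\,c'_{s,z_s}}.
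\]

Conversely, let $\rho$ be a nontrivial configuration with values in $\bbF$. For each comparison choose $\alpha_i,\beta_j\in\bbF$, and put $x_{s',p_i}=\alpha_i\rho(a_i')$ and $x_{s',q_j}=\beta_j/\rho(b_j)$. Set all other star weights equal to $1$. Define $x'_{si}=r_{si}x_{si}$ by \eqref{eq:r1} and \eqref{eq:r2}. Then $x\neq x'$ satisfy \eqref{eq:exposed}, and Lemma~\ref{lem:exposed} applies.
\end{proof}

\section{Recoverability}
\label{sec:main}

It remains to turn a basic system into a comparison system. The trivial configuration always exists, so we have to make sure that every other configuration yields a solution. We do this by forcing a whole family of differences to have a common sign.

Let $S=\bbZ/n\bbZ$ with $n\geq2$. We call a basic system \emph{distributed over} $S$ if its variables are partitioned into nonempty sets $X_s$, $s\in S$, with the following property. In each equation $t=uv$, $t=u\oplus v$ or $t=v$, the variables $t$ and $u$ (if present) belong to the same set, and $v$ belongs to a different one. Every such equation can be written as
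\begin{equation}\label{eq:divide}
\frac{t-\ell}{m-\ell}=v,\qquad (\ell,m)=(0,u),\ (u,1)\ \text{or}\ (0,1),
\end{equation}
respectively.

To a distributed system we associate a comparison system with the marked points $V_s=X_s\cup\{0_s,1_s,\infty_s\}$. Put
\[
\mathcal Q_s=\{(\infty_s,1_s)\}\cup\{(1_s,v),\,(v,0_s):v\in X_s\}.
\]
The comparisons are
\begin{equation}\label{eq:signs}
(a,b)\sim(\infty_{s+1},1_{s+1})\quad\text{for all }s\in S,\ (a,b)\in\mathcal Q_s,
\end{equation}
and, for each equation \eqref{eq:divide} with $t\in X_s$ and $v\in X_{s'}$,
\begin{equation}\label{eq:eqs}
(t,m;\ell,\infty_s)\simeq(v,1_{s'};0_{s'},\infty_{s'}).
\end{equation}
On the left, the constants $0$ and $1$ from \eqref{eq:divide} stand for $0_s$ and $1_s$.

\begin{proposition}\label{prop:solve}
This comparison system has a nontrivial configuration with values in $\bbF$ if and only if the basic system has a solution with values in $\bbF$.
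\end{proposition}

\begin{proof}
Let $\rho$ be a configuration. By \eqref{eq:signs}, all differences $\rho(a)-\rho(b)$ with $(a,b)\in\bigcup_s\mathcal Q_s$ have a common sign $\varepsilon$. If $\varepsilon=0$, then $\rho$ is constant on each $V_s$, and hence trivial. Otherwise
\[
\varepsilon\rho(0_s)<\varepsilon\rho(v)<\varepsilon\rho(1_s)<\varepsilon\rho(\infty_s),\qquad v\in X_s.
\]
Let $\mu_s$ be the M\"obius transformation that sends $\rho(0_s),\rho(1_s),\rho(\infty_s)$ to $0,1,\infty$. It is defined over $\bbF$, and it maps the open interval between $\rho(0_s)$ and $\rho(1_s)$ onto $(0,1)$. Give each variable $v\in X_s$ the value $\mu_s(\rho(v))$. The four differences on the right of \eqref{eq:eqs} are nonzero, so the two cross-ratios agree. By M\"obius invariance they are equal to the two sides of \eqref{eq:divide}. Thus we have a solution.

Conversely, take a solution, and give $0_s,1_s,\infty_s$ the values $0,1,\infty$. Obtain $\rho$ by applying to all values the increasing M\"obius map
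\[
[0,\infty]\to[1,2],\qquad \tau\mapsto\frac{1+2\tau}{1+\tau}.
\]
Then $\rho(0_s)=1$, and all differences in \eqref{eq:signs} are positive. In \eqref{eq:divide} we have $m>\ell$, and therefore $t>\ell$. Hence, on both sides of \eqref{eq:eqs}, the two differences with the third point are positive and the two differences with the fourth point are negative. The cross-ratios agree by \eqref{eq:divide}. So $\rho$ is a nontrivial configuration.
\end{proof}

\begin{theorem}\label{th:main}
Deciding whether a graph with boundary is recoverable is $\AR$-complete. It remains so in each of the following classes:
\begin{enumerate}
\item graphs with exactly two interior vertices;
\item graphs with all degrees at most $142$.
\end{enumerate}
\end{theorem}

\begin{proof}
An arbitrary graph is not recoverable if and only if there are positive $c\ne c'$ and real matrices $H,H'$ such that
\[
L_{II}H=-L_{IB},\quad L'_{II}H'=-L'_{IB},\quad L_{BB}+L_{BI}H=L'_{BB}+L'_{BI}H'.
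\]
This is an existential formula of polynomial size. Hence recoverability belongs to $\AR$.

For hardness, by Corollary~\ref{cor:hard}, Theorem~\ref{th:config} and Proposition~\ref{prop:solve}, it suffices to replace a basic system by a suitable equivalent distributed one.

(1) Let $X_0$ consist of the given variables, and let $X_1$ consist of one copy $v'$ of each of them. In every equation replace the occurrence in the position of $v$ by the corresponding copy. Then add the equations $v=v'$. The result is distributed over two lines.

(2) Replace each occurrence of a variable by a new variable. For each equation use two new lines, one for the occurrences in the positions $t,u$ and one for the occurrence in the position $v$. List the occurrences of each original variable in some order. For any two consecutive ones, $t_1$ and $t_2$, add a new variable $e$ on a line of its own, with the equations $t_1=e$ and $t_2=e$.

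Now each line carries at most two variables and takes part in at most five equations. It therefore has at most five marked points and takes part in at most ten comparisons \eqref{eq:signs} and five comparisons \eqref{eq:eqs}. So an interior vertex has degree at most $2\cdot5+1+4\cdot15=71$. A boundary vertex has at most two interior neighbors, and hence degree at most $2+2\cdot70=142$.

In both cases all constructions take polynomial time.
\end{proof}

By Proposition~\ref{prop:one}, recoverability can be decided in polynomial time for one interior vertex. So two is the smallest possible number in (1), unless $\mathrm P=\mathrm{NP}$.

\begin{rem}
Edges between boundary vertices are not essential in {\rm(2)}. Given such an edge $ij$, add a new boundary vertex $k$ with the edges $ik$ and $jk$. This does not affect recoverability, since $c_{ik}=w_{ik}$ and $c_{jk}=w_{jk}$. Then replace the triangle $ijk$ by a star with three edges. The star-triangle transformation is a bijection on positive conductances and preserves the response. We obtain graphs of bounded degree in which every edge joins $B$ to $I$.
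\end{rem}

\subsection{Example: rational conductances}

All steps of the reduction respect the field of definition. This has the following consequence.

\begin{corollary}
Given $f\in\bbZ[\xi_1,\ldots,\xi_k]$, one can construct a graph $G_f$ with two interior vertices such that, for every subfield $\bbF\subset\bbR$, the graph $G_f$ is recoverable over $\bbF$ if and only if $f$ has no zero in $\bbF^k$.
\end{corollary}

\begin{proof}
Substitute $\xi_i=(a_i-b_i)/e$ and clear denominators. The resulting polynomial is homogeneous. By scaling, it has a zero with coordinates in $\bbF\cap(0,1)$ if and only if $f$ has a zero in $\bbF^k$. Apply Proposition~\ref{prop:arith}, distribute the system over two lines as in the proof of Theorem~\ref{th:main}, and use Proposition~\ref{prop:solve} and Theorem~\ref{th:config}.
\end{proof}

For $f=\xi^2-2$ we get a graph that is recoverable over $\bbQ$ but not over $\bbR$. Moreover, an algorithm for recoverability over $\bbQ$ would decide whether an integer polynomial has a rational zero.

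\section{Planar graphs}
\label{sec:planar}

The graphs $G(\mathcal C)$ contain large cliques. In the planar case we use a different construction, in which only signs are transmitted. Call a triple of real numbers \emph{balanced} if it is zero or has both a positive and a negative entry. This condition comes from the theory of sign-solvable linear systems, where it was used for a hardness proof by Klee, Ladner and Manber \cite{KLM}.

\subsection{Tiles}

A \emph{tile} is a graph with boundary drawn without crossings in a polygon. The corners of the polygon are boundary vertices, and the rest of the graph lies inside it. Some sides of the polygon are \emph{marked}; they are pairs of corners, not edges of the graph. A real vector $\delta$ indexed by the marked sides is \emph{admissible} if there are conductances $c,c'$ on the tile such that $w_{ij}(c')-w_{ij}(c)$ equals $\delta_{ij}$ on the marked sides and vanishes on all other pairs.

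We use five tiles, see Fig.~\ref{fig:tiles}.
\begin{itemize}
\item The \emph{splitter} is a triangle $123$ with all sides marked. It has one interior vertex, joined to the corners and to a fourth boundary vertex $4$ inside the triangle.
\item The \emph{bend} is a splitter in which one side is unmarked and its two ends are joined by an edge.
\item The \emph{crossing} is a quadrilateral $1234$ with all sides marked. It has one interior vertex, joined to the corners.
\item The \emph{wire} is a crossing in which only two opposite sides are marked.
\item The \emph{adder} is a triangle $123$ with all sides marked and with boundary vertices $4,5$ inside it. It consists of an interior vertex joined to $1,2,3,4$, a bend on the triangle $345$ with the marked sides $34,35$, and a bend on the triangle $351$ with the marked sides $35,31$.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95,
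 bd/.style={circle,fill,inner sep=1.5pt},
 it/.style={circle,draw,fill=white,inner sep=1.8pt}]
\begin{scope}
\draw[dashed] (0,0)--(3,0)--(1.5,2.6)--cycle;
\draw (1.5,1.1)--(0,0) (1.5,1.1)--(3,0) (1.5,1.1)--(1.5,2.6) (1.5,1.1)--(1.5,0.4);
\node[bd,label=below:$1$] at (0,0) {};
\node[bd,label=below:$3$] at (3,0) {};
\node[bd,label=above:$2$] at (1.5,2.6) {};
\node[bd,label=right:$4$] at (1.5,0.4) {};
\node[it] at (1.5,1.1) {};
\end{scope}
\begin{scope}[xshift=4.3cm]
\draw[dashed] (0,0) rectangle (2.4,2.4);
\draw (0,0)--(2.4,2.4) (0,2.4)--(2.4,0);
\node[bd,label=below:$1$] at (0,0) {};
\node[bd,label=above:$2$] at (0,2.4) {};
\node[bd,label=above:$3$] at (2.4,2.4) {};
\node[bd,label=below:$4$] at (2.4,0) {};
\node[it] at (1.2,1.2) {};
\end{scope}
\begin{scope}[xshift=8cm]
\fill[gray!20] (4,0)--(1.9,1.3)--(1.7,0.6)--cycle;
\fill[gray!45] (4,0)--(1.7,0.6)--(0,0)--cycle;
\draw[dashed] (0,0)--(4,0)--(2,3.2)--cycle;
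\draw (2,2.1)--(0,0) (2,2.1)--(4,0) (2,2.1)--(2,3.2) (2,2.1)--(1.9,1.3);
\node[bd,label=below:$1$] at (0,0) {};
\node[bd,label=below:$3$] at (4,0) {};
\node[bd,label=above:$2$] at (2,3.2) {};
\node[bd,label=left:$4$] at (1.9,1.3) {};
\node[bd,label=170:$5$] at (1.7,0.6) {};
\node[it] at (2,2.1) {};
\end{scope}
\end{tikzpicture}
\caption{The splitter, the crossing and the adder. Interior vertices are white and marked sides are dashed. Each shaded triangle contains a bend.}
\label{fig:tiles}
\end{figure}

\begin{lemma}\label{lem:tiles}
All five tiles are recoverable. A vector $\delta$ is admissible
\begin{enumerate}
\item for the splitter or the bend if and only if all its entries have the same sign;
\item for the crossing or the wire if and only if $\sign\delta_e=-\sign\delta_{e'}$ for opposite marked sides $e,e'$;
\item for the adder if and only if $(\delta_{12},-\delta_{23},\delta_{13})$ is balanced.
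\end{enumerate}
\end{lemma}

\begin{proof}
For a triangular tile, admissibility depends only on the signs of the entries, since the same gauge transformation can be applied to $c$ and $c'$. Below, $r_1,\ldots,r_4$ are the ratios at the interior vertex joined to $1,2,3,4$.

(1) The pairs $14,24,34$ give $r_1=r_2=r_3=1/r_4$. All entries of $\delta$ then have the sign of $r_1^2-1$, which is arbitrary. In the bend, the change on the unmarked side is absorbed by the additional edge. If $\delta=0$, then all ratios are $1$, and $c=c'$ by Lemma~\ref{lem:exposed}.

(2) The diagonals give $r_1r_3=r_2r_4=1$. Hence $r_3r_4=1/(r_1r_2)$ and $r_4r_1=1/(r_2r_3)$, which proves that the sign condition is necessary. If $\delta=0$, then all products $r_ir_j$ equal $1$, so all ratios are $1$.

Conversely, let $\delta$ satisfy the sign condition, with zeros on the unmarked sides. There are $w_{12},w_{34}$ such that
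\[
w_{12}w_{34}=(w_{12}+\delta_{12})(w_{34}+\delta_{34})=1
\]
and all four factors are positive. This is clear if $\delta_{12}=\delta_{34}=0$. If, say, $\delta_{12}>0>\delta_{34}$, it holds because $1/w-1/(w+\delta_{12})$ takes every positive value for $w>0$. Choose $w_{23},w_{41}$ in the same way, and put $w_{13}=w_{24}=1$. Six positive numbers with $w_{12}w_{34}=w_{23}w_{41}=w_{13}w_{24}$ have the form $x_ix_j$: find $x_1,x_2,x_3$ from the triangle $123$ and put $x_4=w_{41}/x_1$. So both $w$ and $w+\delta$ are responses of the tile.

(3) The pairs $14,24$ give $r_1=r_2=1/r_4$. Put $a=\log(r_1r_2)$ and $b=\log(r_2r_3)$. These are arbitrary real numbers. The changes contributed by the central star to the pairs $12,23,13,34$ have the signs of $a,b,b,b-a$. The total changes on $34$ and $35$ must vanish. By (1), the second bend then contributes to $13$ a change with the sign of $b-a$, and it can be any number of this sign. Thus
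\[
\sign\delta_{12}=\sign a,\qquad \sign\delta_{23}=\sign b,\qquad \delta_{13}=\lambda b+\mu(b-a),
\]
where $\lambda>0$ is determined by the central star and $\mu>0$ is arbitrary.

If $ab\le0$, then $\delta_{13}$ has the sign of $b-a$. This is the only sign that makes the triple balanced. If $ab>0$, the triple is balanced for every $\delta_{13}$, and by taking $|a|>|b|$ and varying $\mu$ we obtain all three signs of $\delta_{13}$. Finally, $\delta=0$ gives $a=b=0$. Then the central star is unchanged, and so are the bends, by (1).
\end{proof}

\subsection{Assembling the tiles}

We use the NP-completeness of not-all-equal satisfiability \cite{Sch}. In this problem one is given variables $\sigma_1,\ldots,\sigma_n$ and a list of triples of literals $\pm\sigma_i$. One has to decide whether there is $\sigma\in\{-1,1\}^n$ for which no triple has three equal entries.

\begin{theorem}\label{th:planar}
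Deciding recoverability is coNP-hard for planar graphs with all degrees at most five.
\end{theorem}

\begin{proof}
Given an instance of not-all-equal satisfiability, add the triples
\[
(\sigma_i,-\sigma_i,\sigma_{i+1}),\qquad i\in\bbZ/n\bbZ,
\]
and allow $\sigma\in\{-1,0,1\}^n$. Such a triple is balanced if and only if $\sigma_i\ne0$ or $\sigma_{i+1}=0$. So if all added triples are balanced, then either all $\sigma_i$ vanish or none does. Therefore the instance is solvable if and only if some nonzero $\sigma$ makes all triples balanced.

We draw tiles in the plane and connect their marked sides in pairs by simple arcs, called \emph{links}. As we will see, a link forces opposite signs at its ends. Two links with a bend between them then force equal signs.

For a variable with $k$ occurrences (here $k\geq3$), take $k$ splitters and connect them in a cycle, with a bend between any two consecutive ones. One side of each splitter remains free; assign it to one of the occurrences. For each triple take an adder, and connect its three sides to the corresponding free sides. Make each connection directly or through a bend, so that the signs of $\delta_{12},-\delta_{23},\delta_{13}$ are forced to be the three literals when the splitters of the $i$-th variable have the sign $\sigma_i$.

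The links can be drawn outside the tiles with polynomially many transversal double points. Put a crossing at each double point. Replace each remaining segment of a link by two wires glued end to end, and glue them to the marked sides at the ends of the segment. The union $G$ of all tiles is a connected planar graph, constructed in polynomial time. A corner has degree at most three within its tile and receives at most two more edges from wires. All other vertices have degree at most four.

Two different tiles have at most one common vertex, unless they are glued along a marked side, in which case they have only its two ends in common. Since responses add up, $c$ and $c'$ have the same response on $G$ if and only if the change of response of every tile is supported on its marked sides, and the two changes on every glued side add up to zero. By Lemma~\ref{lem:tiles}(2), the signs at the two ends of a link are then opposite.

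Suppose that $c\ne c'$ have the same response. Let $\sigma_i$ be the common sign on the splitters of the $i$-th variable. By Lemma~\ref{lem:tiles}(3), all triples are balanced. Every marked side carries one of the signs $\pm\sigma_i$, and the tiles are recoverable, so $\sigma\ne0$.

Conversely, let $\sigma\ne0$ make all triples balanced. Propagate its values along the links. This assigns numbers $\pm1$ to the marked sides of all tiles, and they add up to zero on each glued side. By Lemma~\ref{lem:tiles}, they are admissible for each tile. Choosing $c$ and $c'$ on each tile accordingly, we obtain $c\ne c'$ with the same response on $G$.
\end{proof}

In particular, recoverable planar graphs do not have certificates of polynomial size that are checkable in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{rem}
The boundary vertices of these graphs are spread over an unbounded number of faces. Our results do not decide the complexity of recoverability on a fixed surface, such as the annulus. They also do not address the weaker property that almost every choice of conductances is determined by its response.
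\end{rem}

\section{Fibers of the response map}
\label{sec:fibers}

We now fix a matrix $\Lambda_0$ and consider the set
\[
\mathcal F(G,\Lambda_0)=\{c\in\bbR_{>0}^E:\Lambda(c)=\Lambda_0\}
\]
of all solutions of the inverse problem. We call two sets \emph{rationally homeomorphic} if there are mutually inverse maps between them given by rational functions over $\bbQ$ whose denominators do not vanish on these sets.

\begin{proposition}\label{prop:fiber}
Suppose that all solutions of a basic system have coordinates in $[\kappa,1-\kappa]$, and let $M>2\kappa^{-2}$ be an integer. One can construct in polynomial time a graph $G$ with two interior vertices and a matrix $\Lambda_0$ with off-diagonal entries in $\{0,-1,-M\}$, such that $\mathcal F(G,\Lambda_0)$ is rationally homeomorphic to the solution set.
\end{proposition}

\begin{proof}
For each variable $v$ introduce two positive unknowns $\tau_v,\bar\tau_v$. For an additional symbol $*$ put $\tau_*=\bar\tau_*=1$. Impose the relations $\tau_v+\bar\tau_v=1$. Write the equations $t=uv$, $t=u\oplus v$ and $t=v$ as
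\[
\tau_u\tau_v+\bar\tau_t=1,\qquad \tau_t+\bar\tau_u\bar\tau_v=1,\qquad \tau_v+\bar\tau_t=1,
\]
respectively. With the help of $*$, all these relations take the form
\begin{equation}\label{eq:bilinear}
\tau_a\tau_b+\bar\tau_d\bar\tau_e=1.
\end{equation}
Their positive solutions correspond to the solutions of the basic system by $v=\tau_v$.

Let the interior vertices be $s$ and $\bar s$. For each symbol $a$, including $*$, take a boundary vertex $a$ joined to $s$ and a boundary vertex $\bar a$ joined to $\bar s$. Add two vertices joined to $s$ that form a triangle of exposed pairs with $*$, and do the same for $\bar s$ and $\bar *$. For each relation \eqref{eq:bilinear} take two vertices $p,q$ joined to both $s$ and $\bar s$, with the exposed pairs
\[
pa,\qquad p\bar d,\qquad qb,\qquad q\bar e,\qquad pq.
\]
Define $\Lambda_0$ by $w_{ij}=1$ on exposed pairs, $w_{ij}=M$ on edges between boundary vertices, and $w_{ij}=0$ otherwise.

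Put $\tau_a=1/x_{sa}$ and $\bar\tau_a=1/x_{\bar s\bar a}$. The conditions $\langle x_i,x_j\rangle=1$ on the two triangles say that their star weights equal $1$. The first four pairs of a relation say that
\[
x_{sp}=\tau_a,\qquad x_{\bar sp}=\bar\tau_d,\qquad x_{sq}=\tau_b,\qquad x_{\bar sq}=\bar\tau_e,
\]
and the pair $pq$ then gives \eqref{eq:bilinear}. So the star weights that satisfy the conditions on exposed pairs correspond bijectively to the solutions of the basic system.

All these star weights are at most $\kappa^{-1}$. Hence the conductances $c_{ij}=M-\langle x_i,x_j\rangle$ required by \eqref{eq:star} on the remaining edges are positive. All conductances are rational functions of the solution, and the inverse map is $\tau_v=c_{s*}/c_{sv}$.
\end{proof}

\begin{theorem}\label{th:fibers}
Every compact real algebraic set defined over $\bbQ$ is rationally homeomorphic to $\mathcal F(G,\Lambda_0)$ for some graph $G$ with two interior vertices and some integer matrix $\Lambda_0$. For such $G$ and $\Lambda_0$, deciding whether $\mathcal F(G,\Lambda_0)$ is nonempty is $\ER$-complete.
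\end{theorem}

\begin{proof}
After a rational affine change of coordinates, the given set lies in $(0,1)^k$. By Proposition~\ref{prop:arith} it is rationally homeomorphic to the solution set of a basic system. This solution set is compact, so Proposition~\ref{prop:fiber} applies with some $\kappa>0$.

Hardness follows from Corollary~\ref{cor:hard} and Proposition~\ref{prop:fiber}. The problem belongs to $\ER$, since it asks for $c>0$ and a real matrix $H$ with $L_{II}H=-L_{IB}$ and $L_{BB}+L_{BI}H=\Lambda_0$.
\end{proof}

For example, the equation $\xi^{d}=2$ with $d$ odd gives an integer response matrix for which the inverse problem has exactly one solution, and the conductances of this solution generate a number field of degree $d$.

\begin{thebibliography}{99}

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, T.~Miltzow, \emph{The art gallery problem is $\exists\mathbb R$-complete}, Proc. 50th ACM Symposium on Theory of Computing, 2018; arXiv:1704.06969.

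\bibitem{AP} K.~Astala, L.~P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. 163 (2006), 265--299.

\bibitem{BGG} J.~Boyer, J.~J.~Garzella, F.~Guevara Vasquez, \emph{On the solvability of the discrete conductivity and Schr\"odinger inverse problems}, arXiv:1510.02848.

\bibitem{Cal} A.~P.~Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{R\'eseaux \'electriques planaires I}, Comment. Math. Helv. 69 (1994), 351--374.

\bibitem{CGV} Y.~Colin de Verdi\`ere, I.~Gitler, D.~Vertigan, \emph{R\'eseaux \'electriques planaires II}, Comment. Math. Helv. 71 (1996), 144--167.

\bibitem{CIM} E.~B.~Curtis, D.~Ingerman, J.~A.~Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.

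\bibitem{CM} E.~B.~Curtis, J.~A.~Morrow, \emph{Inverse Problems for Electrical Networks}, World Scientific, 2000.

\bibitem{ELV} M.~E.-Nagy, M.~Laurent, A.~Varvitsiotis, \emph{Complexity of the positive semidefinite matrix completion problem with a rank constraint}, Discrete Geometry and Optimization, Fields Inst. Commun. 69, Springer, 2013.

\bibitem{Joh} W.~Johnson, \emph{Circular planar resistor networks with nonlinear and signed conductors}, arXiv:1203.4045.

\bibitem{Ken} R.~Kenyon, \emph{The Laplacian on planar graphs and graphs on surfaces}, arXiv:1203.1256.

\bibitem{KLM} V.~Klee, R.~Ladner, R.~Manber, \emph{Signsolvability revisited}, Linear Algebra Appl. 59 (1984), 131--157.

\bibitem{LP} T.~Lam, P.~Pylyavskyy, \emph{Inverse problem in cylindrical electrical networks}, SIAM J. Appl. Math. 72 (2012), 767--788.

\bibitem{Mn} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

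\bibitem{REU} Reports of the undergraduate research program on inverse problems directed by J.~A.~Morrow, University of Washington, \url{https://sites.math.washington.edu/~reu/}.

\bibitem{SCM} M.~Schaefer, J.~Cardinal, T.~Miltzow, \emph{The existential theory of the reals as a complexity class: a compendium}, arXiv:2407.18006.

\bibitem{Sch} T.~J.~Schaefer, \emph{The complexity of satisfiability problems}, Proc. 10th ACM Symposium on Theory of Computing, 1978, 216--226.

\bibitem{vdS} A.~van der Schaft, \emph{The flow equations of linear resistive electrical networks}, arXiv:1712.10263.

\bibitem{Shi} Y.~Shitov, \emph{A universality theorem for nonnegative matrix factorizations}, arXiv:1606.09068.

\bibitem{Sta} E.~Stanghellini, \emph{Identification of a single-factor model using graphical Gaussian rules}, Biometrika 84 (1997), 241--244.

\bibitem{SU} J.~Sylvester, G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

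\bibitem{Vic} P.~Vicard, \emph{On the identification of a single-factor model with correlated residuals}, Biometrika 87 (2000), 199--205.

\end{thebibliography}

\end{document}
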